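# Quantum Symmetry of Extended Hubbard Models on Arbitrary Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended Hubbard models with phonons are considered on an arbitrary finite graph, with interactions of any form and range. Every $k$-body Hamiltonian with a superconducting $SU_q(2)$ symmetry, $q\neq1$, is shown to be a sum of products of invariants on intervals of total length at most $2k-2$. The least $k$ that lets electrons hop along all bonds lies between $(B+3)/2$ and $B+1$, where $B$ is the bandwidth of the graph. Explicit symmetric models are given on every graph.

## 1. Introduction

This article determines, up to a factor of two, how many sites an interaction must involve if a Hubbard model on a given lattice is to have a quantum group symmetry.

The Hubbard model [1] on a bipartite lattice has a magnetic and a superconductive $SU(2)$ symmetry [2,3]. Montorsi and Rasetti [4] proposed that phonons deform the second one into $SU_q(2)$. Cerchiai and Schupp [5,6] computed the commutators for a specific Hamiltonian with phonon-assisted nearest-neighbour hopping. They found a symmetry with $q\ne1$ only on a naturally ordered chain.

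Schupp [7] related these chains, by twisting, to models with classical symmetry, which exist in any dimension. Fannes, Nachtergaele and Werner [8] proved that a quantum group whose action respects the local structure of a spin system is an ordinary group. They also showed that invariant interactions on a chain make sense despite this. Invariant long-range chains with strings of $R$-matrices [9] and invariant ladders [10] have been constructed. Recently Garre-Rubio, Molnár and Sierra [11] defined two-dimensional coproducts and posed the problem of finding the local Hamiltonians that commute with their $U_q(su(2))$ generators.

These results leave open whether further terms could restore the symmetry for $D>1$. The terms of a symmetric Hamiltonian need not be symmetric one by one, so the failure of a single bond does not settle the question.

We treat all Hamiltonians and all orderings of the sites. Theorem 1 describes the symmetric $k$-body operators, and its corollary solves the problem of [11] for the lexicographic coproduct. Theorem 2 replaces the condition $D=1$ by a condition on the bandwidth, and constructs a model on every graph. Theorem 3 covers decaying interactions of unbounded body order. Theorem 4 extends Theorem 1 to every $U_q(\mathfrak g)$.

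## 2. The Extended Hubbard Models

Let $G$ be a finite graph whose sites are numbered $1,\dots,N$ in any way. An *interval* is a set of sites with consecutive numbers. Site $l$ carries electron operators $a_{l\sigma}$ and an ion with displacement $\vec x_l$ and momentum $\vec p_l$.

**2.1** *The generators.*

Fix $q>0$ with $q\ne1$, a vector $\vec\Phi$, and signs $\chi_l=\pm1$. The local generators of [4,5] are

$$E_l=\chi_l\,e^{-\mathrm i\vec\Phi\cdot\vec p_l}a^\dagger_{l\uparrow}a^\dagger_{l\downarrow},\qquad F_l=E_l^\dagger,\qquad K_l=q^{\,n_l-1}.\tag{1}$$

We use the coproduct $\Delta E=E\otimes1+K\otimes E$, $\Delta F=F\otimes K^{-1}+1\otimes F$, $\Delta K=K\otimes K$. On an interval $I=\{i,\dots,j\}$ it gives

$$E_I=\sum_{l\in I}K_i\cdots K_{l-1}E_l,\qquad F_I=\sum_{l\in I}F_lK_{l+1}^{-1}\cdots K_j^{-1},\qquad K_I=\prod_{l\in I}K_l.\tag{2}$$

For the whole lattice we write $E,F,K$, and we call an operator *symmetric* if it commutes with all three. This is the condition of [5] with $q=e^{\operatorname{Re}\alpha}$, because the raising and lowering generators used there differ from $E,F$ only by invertible functions of the electron number.

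As in [5], a Lang–Firsov transformation [12] removes the phonons from the generators. Put

$$b^\dagger_{l\sigma}=\chi_l^{1/2}e^{-\mathrm i\vec\Phi\cdot\vec p_l/2}a^\dagger_{l\sigma},\qquad \vec z_l=\vec x_l-\tfrac12\hbar\vec\Phi\,n_l.\tag{3}$$

The $b_{l\sigma}$ are canonical fermions, they commute with the oscillator variables $\vec z_l,\vec p_l$, and $E_l=b^\dagger_{l\uparrow}b^\dagger_{l\downarrow}$. Occupation states will always refer to these fermions. At each site the empty and the doubly occupied state form a doublet, and the two singly occupied states are singlets.

An *invariant of $I$* is an operator built from the fermions of $I$ that commutes with $E_I,F_I,K_I$. It conserves the electron number in $I$, so it is even.

**2.2** *The Hamiltonians.*

**Definition.** An operator is *$k$-body* if it is a finite sum of terms $PX$. Here $X$ is built from the fermions $b,b^\dagger$ of at most $k$ sites, and $P$ is an arbitrary operator in the variables $\vec z,\vec p$, defined on a common dense domain.

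The $k$ sites may be arbitrarily far apart. Any sum of terms that each involve the electrons and ions of at most $k$ sites is $k$-body. The model of [5] is two-body.

**Definition.** An operator *hops between $i$ and $j$* if it has a nonzero matrix element between two occupation states that agree outside $\{i,j\}$ and differ in $n_i$.

This includes correlated hopping and pair hopping.

**Definition.** The *bandwidth* $B(G)$ is the minimum, over all numberings, of the largest value of $|i-j|$ on a bond.

## 3. Symmetries of the Extended Hubbard Models

We use the following standard facts [13]. Let $q$ not be a root of unity. Consider finite-dimensional $U_q(sl_2)$-modules on which $K$ is diagonalizable with integer powers of $q$ as eigenvalues. Each is a direct sum of irreducible modules $V_j$, $j=0,\frac12,1,\dots$. These are self-dual and obey the usual Clebsch–Gordan rule.

**3.1** *Local relations*

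Let $V$ be the module at one site, and let $s>0$ be the largest spin in it. For the Hubbard model, $V=V_{1/2}\oplus V_0\oplus V_0$ and $s=\frac12$. For any module $M$, let $\Gamma(M)$ be $\operatorname{End}(V)\otimes M$ with the action

$$a\triangleright(y\otimes x)=\sum a_{(1)}\,y\,S(a_{(3)})\otimes(a_{(2)}\triangleright x),\tag{4}$$

where $S$ is the antipode. Thus $\Gamma(M)\cong V\otimes M\otimes V^*$. Formula (4) describes how the adjoint action on operators changes when one site is added on the left.

For a nonzero vector $x$ in a module, let $j$ be the largest spin in which $x$ has a nonzero component, and put $J(x)=j/2s$. Then $J(x)=0$ exactly when $x$ is invariant.

**Lemma.** *Let $M$ be a module.*

*(a) If $Y=\sum_a y_a\otimes x_a\in\Gamma(M)$ with linearly independent $y_a$, then $J(x_a)\le J(Y)+1$ for every nonzero $x_a$.*

*(b) If $J(x)=0$, then $J(1\otimes x)=0$. If $J(x)>0$, then $J(1\otimes x)=J(x)+1$.*

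**Remark.** Part (b) is a quantitative counterpart of Theorem 3(3) of [8], which says that $1\otimes x$ stays localized under the action only if $x$ is invariant. It fails at $q=1$.

*Proof.* The module $\Gamma(V_j)$ contains only spins between $j-2s$ and $j+2s$. If $x_a$ has a component of spin $j$, then $Y$ has a nonzero component in a summand $\Gamma(V_j)$. This proves (a) and the upper bound in (b). The case $J(x)=0$ follows from (4).

Now let $x$ have largest spin $j>0$. After projecting onto irreducible summands of $M$ and $V$, we may assume $M=V_j$ and $V=V_s$. We must show that $1\otimes x$ has a component of spin $j+2s$.

Take a basis $\xi,\eta$ of $V_{1/2}$ with $K\xi=q\xi$, $E\eta=\xi$ and $F\xi=\eta$. The tensor $\Omega=\xi\otimes\eta-q\,\eta\otimes\xi$ is invariant. Hence multiplication in the quantum plane $\xi\eta=q\eta\xi$ is a module map. The polynomials of degree $2j$ in this plane form $V_j$.

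Nest $2s$ copies of $\Omega$ inside one another, and multiply out the left half and the right half. The result is an invariant of $V_s\otimes V_s\cong V_s\otimes V_s^*$, so it is a multiple of the identity of $V_s$.

Insert a monomial $f=\xi^m\eta^n$ in the middle and multiply all factors. The innermost copy of $\Omega$ gives

$$\xi f\eta-q\,\eta f\xi=\bigl(1-q^{-(m+n)}\bigr)\,\xi^{m+1}\eta^{n+1}.\tag{5}$$

Therefore the multiplication map $V_s\otimes V_j\otimes V_s\to V_{j+2s}$ sends a fixed multiple of $1\otimes f$ to

$$\prod_{t=0}^{2s-1}\bigl(1-q^{-2j-2t}\bigr)\;\xi^{m+2s}\eta^{n+2s}.$$

The product is nonzero because $j>0$, and distinct monomials have distinct images. So the image of $1\otimes x$ is nonzero. ∎

**3.2** *Global relations*

**Theorem 1.** *Let $k\ge2$. Every symmetric $k$-body operator is a sum of terms*

$$P\,h_{I_1}\cdots h_{I_m},\qquad |I_1|+\dots+|I_m|\le2k-2,\tag{6}$$

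*where $P$ is a phonon operator, the $I_r$ are disjoint intervals, and $h_{I_r}$ is an invariant of $I_r$. Conversely, every term (6) is symmetric.*

**Remarks to Theorem 1.** Each factor in (6) conserves the electron number of its interval. Consequently, a symmetric $k$-body operator can hop between $i$ and $j$ only if

$$|i-j|\le2k-3.\tag{7}$$

For $k=2$ the theorem is an exact classification. Up to phonon factors, the allowed terms are on-site invariants, products of two of them, and invariants of two consecutive sites. In particular, the restriction to chains found in [5] holds for all two-body interactions, whatever their range and phonon coupling.

*Proof.* The converse follows from (2), since

$$E=E_{<I}+K_{<I}E_I+K_{<I}K_IE_{>I},$$

and similarly for $F$.

For the direct statement, let $H$ be symmetric and $k$-body. Its matrix elements between oscillator states are symmetric $k$-body operators in the finite-dimensional fermion algebra. It suffices to show that each of them lies in the span of the products $h_{I_1}\cdots h_{I_m}$. So we assume that $H$ contains no phonon operators.

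Let $\mathcal A_l$ be the fermion algebra of the sites $l,\dots,N$, and let $\mathcal A_{N+1}=\mathbb C$. It is a module under the adjoint action

$$E\triangleright X=E_IX-K_IXK_I^{-1}E_I,\quad F\triangleright X=[F_I,X]K_I,\quad K\triangleright X=K_IXK_I^{-1},$$

where $I=\{l,\dots,N\}$. Its invariant vectors are the invariants of $I$. Multiplication identifies $\operatorname{End}(V)\otimes\mathcal A_{l+1}$ with $\mathcal A_l$. The generators are even, so no fermionic signs occur, and $\mathcal A_l=\Gamma(\mathcal A_{l+1})$.

*Step 1: decomposition of $H$.* Let $\pi$ denote the projection of a module onto its invariants along the other isotypic components. By complete reducibility there is an invariant functional $\varphi$ on $\operatorname{End}(V)$ with $\varphi(1)=1$. On $\Gamma(M)$ define

$$\Lambda(y\otimes x)=\varphi(y)\,1\otimes\pi x.\tag{8}$$

This is an idempotent module map, and its image $1\otimes\pi M$ consists of invariants. It commutes with $\mathrm{id}\otimes f$ for every module endomorphism $f$ of $M$, because $\pi$ commutes with $f$.

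Let $\Lambda_l$ be the map (8) on $\mathcal A_l$, extended by the identity on earlier sites. The $\Lambda_l$ are commuting module maps, and

$$H=\sum_{T\subset\{1,\dots,N\}}H_T,\qquad H_T=\prod_{l\in T}(1-\Lambda_l)\prod_{l\notin T}\Lambda_l\;H.\tag{9}$$

Each $H_T$ is invariant. We claim that it is a sum of products of invariants of the maximal intervals of $T$. If $T$ contains every site, there is nothing to prove. Otherwise let $l$ be the first site outside $T$. Then

$$H_T=\sum_a u_a\otimes1\otimes x_a,$$

where the $x_a$ are linearly independent invariants in $\mathcal A_{l+1}$, fixed by all later $\Lambda_{l'}$ with $l'\notin T$. By (4), the quantum group acts on this sum only through the $u_a$. So the $u_a$ are invariants of $\{1,\dots,l-1\}$. Repeating the argument for the $x_a$ proves the claim.

It remains to show that $H_T\ne0$ implies $|T|\le2k-2$.

*Step 2: removing the sites one at a time.* Choose a basis $y_0=1,y_1,\dots$ of $\operatorname{End}(V)$. The *degree* of an operator is the largest number of factors other than $1$ in its expansion in the product basis. Thus $H$ has degree at most $k$. On $\mathcal A_l$ put

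$$R_l=\prod_{m\in T,\ m\ge l}(1-\Lambda_m).$$

We construct $X_l\in\mathcal A_l$ with $R_lX_l\ne0$, and write $J_l=J(R_lX_l)$. Start with $X_1=H$. Since $H_T\ne0$, we have $R_1H\ne0$, and $J_1=0$.

Given $X_l=\sum_a y_a\otimes x_a$, put

$$Y=\sum_a y_a\otimes R_{l+1}x_a.$$

Then $R_lX_l$ equals $(1-\Lambda_l)Y$ if $l\in T$, and equals $Y$ otherwise. In both cases it differs from $Y$ by an invariant. Hence $Y\ne0$ and $J(Y)=J_l$.

Suppose that $R_{l+1}x_a\ne0$ for some $a\ge1$. Call the site $l$ *active* and take $X_{l+1}=x_a$. The degree drops by at least one, and part (a) of the Lemma gives $J_{l+1}\le J_l+1$.

Otherwise take $X_{l+1}=x_0$. The degree does not increase, and $Y=1\otimes R_{l+1}X_{l+1}$. Part (b) leaves two cases.

- The site is *descending*: $J_{l+1}=J_l-1>0$.
- The site is *neutral*: $J_{l+1}=J_l=0$. Then $\Lambda_lY=Y$, and $R_lX_l\ne0$ forces $l\notin T$.

*Step 3: counting.* The last operator $X_{N+1}$ is a nonzero scalar. So at most $k$ sites are active, and $J_{N+1}=0$. Every site of $T$ is active or descending.

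Let $d$ be the number of descending sites. If $d=0$, then $|T|\le k\le2k-2$.

If $d>0$, let $l$ be the last descending site. Since $J_{l+1}>0=J_{N+1}$, some later site is active. So at most $k-1$ active sites precede $l$, and

$$0<J_{l+1}\le(k-1)-d.$$

Hence $d\le k-2$ and $|T|\le k+d\le2k-2$. ∎

Now number the box $\{1,\dots,L\}^D$ lexicographically, one row of length $L$ after another. For $D=2$, the generators (2) are then those of the quasi-one-dimensional coproduct of [11], formed with $\Delta$ in both directions.

**Corollary.** *Let $H$ be $k$-body, $k\ge2$, and let the fermions in each of its terms lie in a set of diameter at most $R$. If $L>R+2k-3$, then $H$ is symmetric if and only if it commutes with the generators of every row separately.*

**Remark.** The rows may still interact through products of invariants, such as magnetic exchange. No charge can pass from one row to another.

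*Proof.* The global generators are polynomials in the row generators and the inverses of the $K$'s. This gives one direction.

For the other, let $c$ be the last site of a row. Suppose a matrix element of $H$ between occupation states changes the electron number on $\{1,\dots,c\}$. By (6), the two states differ at sites $i\le c<j$ with $j-i\le2k-3$. The coordinates of these sites along the rows differ by $L-(j-i)>R$. No term of $H$ connects such states, which is a contradiction.

So $H$ commutes with $K_{\le c}$. The two summands of $E=E_{\le c}+K_{\le c}E_{>c}$ have eigenvalues $q^2$ and $1$ under conjugation by $K_{\le c}$. Hence $H$ commutes with each of them. The same argument applies to $F$. Using this at both ends of a row isolates the generators of that row. ∎

**3.3** *Symmetric models on every lattice*

Define

$$g_{l,l+1}=\sum_\sigma q^{(n_{l+1,-\sigma}-n_{l,-\sigma})/2}\bigl(b^\dagger_{l+1,\sigma}b_{l\sigma}-b^\dagger_{l\sigma}b_{l+1,\sigma}\bigr),\qquad g_{i,j+1}=[g_{j,j+1},g_{ij}].\tag{10}$$

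The first operator is the hopping term of [5] in the variables (3). The commutators carry it across intermediate sites, as the $R$-matrix strings of [9] do for spin chains. For nonzero real $t_{ij}$ and unit bond vectors $\vec R_{ij}$, let

$$H_G=u\sum_l\bigl(n_{l\uparrow}-\tfrac12\bigr)\bigl(n_{l\downarrow}-\tfrac12\bigr)+\sum_l\Bigl(\frac{\vec p_l^{\,2}}{2M}+\frac{M\omega^2\vec z_l^{\,2}}2\Bigr)+\mathrm i\sum_{\langle i<j\rangle}t_{ij}\,e^{\zeta\vec R_{ij}\cdot(\vec z_i-\vec z_j)}g_{ij}.\tag{11}$$

For a graph with at least one bond, let $k(G)$ be the least $k$ with the following property: for some numbering, there is a Hermitian symmetric $k$-body operator that hops along every bond.

**Theorem 2.** *The Hamiltonian $H_G$ is Hermitian and symmetric, and it hops along every bond. Moreover,*

$$\frac{B(G)+3}{2}\le k(G)\le B(G)+1.\tag{12}$$

**Remarks to Theorem 2.** A connected graph has $k(G)=2$ exactly when it is an open chain. There, with alternating signs and the parameter relations of [5], (11) includes the model of [5].

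Rings and two-leg ladders have $B=2$, so $k(G)=3$ exactly. A strip of width $w$ has $B\le w$, so it carries a $(w+1)$-body model whatever its length.

In the box of side $L$, the first and last sites of any numbering are joined by a path of at most $D(L-1)$ bonds. Together with the lexicographic numbering, this gives

$$L^{D-1}/D\le B\le L^{D-1}.\tag{13}$$

So $k(G)$ grows like $L^{D-1}$.

As $q\to1$ at fixed couplings, (11) becomes a two-body Hubbard model with phonons on $G$. If $G$ is bipartite and $\chi$ follows the bipartition, the factor $\mathrm i$ is absorbed by (3).

*Proof.* The lower bound is (7). The first two sums in (11) are symmetric, since the on-site interaction is constant on the doublet and on the singlets.

We check that $g_{12}$ is an invariant of $\{1,2\}$. It conserves the electron number, and it vanishes for zero or four electrons.

For one or three electrons, all powers of $q$ in $g_{12}$ and in the action of $E,F$ equal $1$. At $q=1$, the operator $g_{12}$ generates a rotation of the two sites. This rotation leaves $\sum_l b^\dagger_{l\uparrow}b^\dagger_{l\downarrow}$ and its adjoint unchanged.

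For two electrons, $g_{12}$ is a multiple of $|v\rangle\langle v_0|-|v_0\rangle\langle v|$. Here $v_0$ is the spin singlet with one electron on each site, and

$$v=q^{1/2}|0,2\rangle-q^{-1/2}|2,0\rangle.$$

Both vectors are annihilated by $E$ and $F$. They are also annihilated by the adjoints, because $E^\dagger=q^{-1}FK$. So $g_{12}$ is invariant, and the same holds for every $g_{l,l+1}$.

Commutators of anti-Hermitian invariants are anti-Hermitian invariants. Hence $g_{ij}$ is an anti-Hermitian invariant of $\{i,\dots,j\}$, and $H_G$ is Hermitian and symmetric. For an optimal numbering it is $(B+1)$-body.

On one-electron states the powers of $q$ in (10) equal $1$. Induction on $j$ then gives

$$g_{ij}=\sum_\sigma\bigl(b^\dagger_{j\sigma}b_{i\sigma}-b^\dagger_{i\sigma}b_{j\sigma}\bigr)$$

on these states. So $H_G$ hops along every bond. ∎

**3.4** *Interactions with tails*

We now drop the bound on the body order and assume spatial decay instead. Let the sites form a finite subset of $\mathbb Z^D$, with the maximum metric and any numbering. Let $H=\sum_Xh_X$ be an electronic operator, for example a phonon average. Each $h_X$ is even and supported on $X$. Assume that for every site $l$ and every $\ell\geq1$,

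$$\sum_{X\ni l,\ \operatorname{diam}X\ge\ell}\|h_X\|\le\varepsilon(\ell),\qquad \varepsilon(\ell)\to0\ \text{ as }\ell\to\infty.\tag{14}$$

**Theorem 3.** *There is a function $\delta$, depending only on $\varepsilon,q,D$ and tending to zero at infinity, with the following property. If $H$ is symmetric, and the occupation states $\nu,\nu'$ agree outside $\{i,j\}$ and differ in $n_i$, then*

$$|\langle\nu'|H|\nu\rangle|\le\delta(|i-j|).$$

**Remark.** For $D\ge2$, (13) shows that every numbering of a large box has a bond on which all these amplitudes are small. Symmetric models obeying (14) therefore cannot keep the hopping bounded away from zero on all bonds as $L\to\infty$. No rate of decay is required.

*Proof.* Let $i<j$, let $\phi=n_i(\nu')-n_i(\nu)\ne0$, and put $\bar q=\max(q,q^{-1})$. Fix $\ell$. Let $W$ consist of $j$ and all sites at distance less than $\ell$ from $i$. Then $|W|\le w:=(2\ell)^D$.

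Only terms containing $i$ contribute to $\langle\nu'|H|\nu\rangle$. Those not contained in $W$ have total norm at most $\varepsilon(\ell)$. So changing both states in the same way outside $W$ changes $|\langle\nu'|H|\nu\rangle|$ by at most $2\varepsilon(\ell)$.

Fix $\rho\ge1$. If $j-i-1>w(2\rho)^D$, there is a site $r$ with $i<r<j$ at distance at least $\rho$ from $W$. Change both states so that $r$ is empty and every other site outside $W$ holds one electron with spin up. Call the new states $\gamma,\gamma'$, and put

$$\tau=\langle\gamma'|H|\gamma\rangle,\qquad \tau'=\langle\gamma'|F_rHE_r|\gamma\rangle.$$

Only terms containing both $i$ and $r$ contribute to $\tau-\tau'$. Hence $|\tau-\tau'|\le2\varepsilon(\rho)$.

Now expand $\langle\gamma'|F_r\,[E,H]\,|\gamma\rangle=0$ using (2). Singly occupied sites contribute nothing, so only $l=r$ and $l\in W$ remain.

The site $l=r$ gives $q^{m+\phi}\tau-q^m\tau'$, where $m=\sum_{l<r}(n_l(\gamma)-1)$ and $|m|\le w$.

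Each $l\in W$ gives at most two matrix elements of $H$, with coefficients bounded by $\bar q^{\,w+1}$. In each of them the two states differ at $r$. Their electron numbers are equal, so they also differ somewhere in $W$. Each such matrix element is therefore bounded by $\varepsilon(\rho)$.

Since $|q^\phi-1|\ge1-\bar q^{-1}$, we obtain

$$|\langle\nu'|H|\nu\rangle|\le2\varepsilon(\ell)+\frac{2w\,\bar q^{\,2w+1}+2}{1-\bar q^{-1}}\;\varepsilon(\rho).$$

Choosing first $\ell$ and then $\rho$ large proves the theorem. ∎

**3.5** *Other quantum groups*

**Theorem 4.** *Let $\mathfrak g$ be a simple Lie algebra, and let $q\in\mathbb C^\times$ not be a root of unity. Let $V$ be a nontrivial finite-dimensional $U_q(\mathfrak g)$-module of type 1. For $k\ge2$, every $k$-body operator on $V^{\otimes N}$ that commutes with $U_q(\mathfrak g)$ is a sum of products of invariants of disjoint intervals of total length at most $2k-2$.*

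*Proof.* Finite-dimensional modules of type 1 are completely reducible [14], so Step 1 of the proof of Theorem 1 is unchanged.

Each simple root $\beta$ gives a Hopf subalgebra $U_{q_\beta}(sl_2)$, which acts nontrivially on $V$. Let $J_\beta$ be the corresponding function of Section 3.1, and put $J=\max_\beta J_\beta$. Then $J(x)=0$ exactly when $x$ is $U_q(\mathfrak g)$-invariant.

Both parts of the Lemma hold for every $J_\beta$, and hence for their maximum. Steps 2 and 3 now apply word for word. ∎

**3.6** *Summary*

The table lists when a symmetric model can hop along all bonds of a connected lattice.

| Interactions or lattice | Classical symmetry, $q=1$ | Quantum symmetry, $q\ne1$ |
|---|---|---|
| two-body, any range | every lattice | open chains only |
| $k$-body, any range | every lattice | possible if $B\le k-1$, impossible if $B>2k-3$ |
| ring, two-leg ladder | $k=2$ | least $k$ is $3$ |
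| box of side $L$ | $k=2$ | least $k$ is of order $L^{D-1}$ |
| summable tails, $D\ge2$ | uniform hopping possible | hopping on some bonds vanishes as $L\to\infty$ |

## 4. Discussion

The restriction to $D=1$ found in [5] is the two-body case of a general rule. An operator that carries quantum group charge past a site without acting there must use up spin, by (5). That spin has to be supplied by earlier sites on which the operator does act. A $k$-body operator therefore reaches only about $2k$ sites along the ordering, and the relevant property of the lattice is its bandwidth.

Rings, ladders and strips of fixed width thus admit a superconducting $SU_q(2)$ with bounded body order. Square and cubic lattices admit it only with interactions that involve as many sites as a cross-section, up to a constant factor. No choice of phonon coupling avoids this.

The results concern generators given by the iterated coproduct, with arbitrary ordering, signs and dressing $\vec\Phi$. Generators of other forms and roots of unity are not treated. The bounds (12) determine $k(G)$ exactly for $B\le2$. For larger $B$ they differ by less than a factor of two, and we have not determined the optimal constant.
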